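\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate,array,fullpage,hyperref}
\usepackage[enableskew,vcentermath]{youngtab}

\DeclareMathOperator\SYT{SYT}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\cDes{cDes}
\DeclareMathOperator\pro{pro}
\DeclareMathOperator\jdt{jdt}
\newcommand\U{{\mathcal U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Cyclic descents via partial promotion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adin, Elizalde and Roichman found explicit cyclic descent maps for standard Young
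tableaux of near-hook and two-row shapes, treating each family by a separate method.
Huang later constructed such a map for every skew shape that admits one, by a long
analysis of two rotation operators.

We give one short argument that covers all straight shapes other than hooks. The cyclic
descent set is shifted by promoting an initial subtableau and rotating a binary word
that records the remaining entries. The formulas of Adin, Elizalde and Roichman are read
off from the resulting rule in a few lines each. Tableau switching then extends the
construction to all skew shapes other than connected ribbons.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A permutation $\pi$ of $[n]=\{1,\dots,n\}$ has a \emph{descent} at $i<n$ if
$\pi(i)>\pi(i+1)$. Reading the positions modulo $n$, and so allowing $i=n$, gives the
\emph{cyclic descents} of Cellini~\cite{Cellini}. Rotating the one-line notation of
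$\pi$ shifts all of its cyclic descents by one.

Standard Young tableaux (SYT) have descents as well. We use English notation, write
$\SYT(\lambda/\mu)$ for the set of SYT of shape $\lambda/\mu$, and write $T_{i,j}$ for
the entry of $T$ in row $i$ and column $j$. The number of cells is $n$. The set
$\Des(T)$ consists of those $i\in[n-1]$ that lie in a higher row than $i+1$. For
tableaux it is no longer clear when $n$ should count as a descent. Rhoades~\cite{Rhoades}
answered this for rectangles, and Elizalde and Roichman~\cite{ER} for a straight shape
with a detached northeast cell. Their results led to the following notion, in which
$a+D$ denotes the shift of $D\subseteq[n]$ by $a$ modulo $n$.

\begin{definition}[\cite{AER,ARR}]\label{def:cdm}
A map $\cDes:\SYT(\lambda/\mu)\to2^{[n]}$ is a \emph{cyclic descent map} if
\begin{enumerate}[(i)]
\item $\cDes(T)\cap[n-1]=\Des(T)$ for all $T$, and
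\item for all $D\subseteq[n]$, the values $D$ and $1+D$ are taken equally often.
\end{enumerate}
It is \emph{non-Escher} if it takes neither of the values $\varnothing$ and $[n]$.
\end{definition}

To specify such a map one only has to say when $n\in\cDes(T)$. To verify (ii) it is
enough to find a bijection $\phi$ of $\SYT(\lambda/\mu)$ that \emph{shifts} $\cDes$,
meaning that $\cDes(\phi T)=1+\cDes(T)$ for all $T$.

The purpose of this paper is to give a short common proof of the following two theorems
of Adin, Elizalde and Roichman.

\begin{theorem}[{\cite[Theorem 1.5]{AER}}]\label{thm:nearhook}
Let $2\le k\le n-2$. The shape $(n-k,2,1^{k-2})$ has exactly one cyclic descent map.
Under this map, $n\in\cDes(T)$ if and only if $T_{2,2}-1$ lies in the first column.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{AER}}]\label{thm:tworow}
Let $2\le k\le n/2$. A cyclic descent map for $(n-k,k)$ is obtained by declaring that
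$n\in\cDes(T)$ if and only if
\[
\text{\rm(1)}\quad T_{2,k}=T_{2,k-1}+1
\qquad\text{and}\qquad
\text{\rm(2)}\quad T_{2,i-1}>T_{1,i}\ \text{ for all }1<i<k.
\]
\end{theorem}

In~\cite{AER} the first theorem comes from a classification of shapes by their descent
numbers, and the second from injections between sets of lattice paths. A shifting
bijection is then built separately for each family. Adin, Reiner and Roichman~\cite{ARR}
showed that a non-Escher cyclic descent map exists exactly when the shape is not a
\emph{connected ribbon}, that is, a connected shape without a $2\times2$ square. Their
proof uses toric Schur polynomials and is not constructive. Huang~\cite{Huang} gave a
constructive proof. His bijection is promotion composed with two operators that rotate
entries along the southeast and northwest boundaries. Its analysis goes through the
possible configurations of the rotated cells, and through a lemma showing that the two
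rotations do not interfere.

\medskip

We derive Theorems~\ref{thm:nearhook} and~\ref{thm:tworow} from a single rule. The
\emph{content} of the cell $(i,j)$ is $j-i$. Let $c_e=c_e(T)$ be the content of the cell
holding $e$. Call a sequence of integers \emph{spreading} if each of its terms is either
larger than all earlier terms or smaller than all earlier terms, and put
\[
s(T):=\min\{t:\ c_t,c_{t+1},\dots,c_n\text{ is spreading}\}.
\]
In a tableau of straight shape, the \emph{backward path from $e$} starts at the cell of
$e$ and repeatedly steps to the larger of the entries directly above and directly to the
left (or to the only one present), until it reaches the cell $(1,1)$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a partition of $n$ that is not a hook. For $T\in\SYT(\lambda)$, declare
that $n\in\cDes(T)$ if and only if the backward path from $s(T)$ passes through the cell
$(2,1)$. This defines a non-Escher cyclic descent map, which is shifted by the bijection
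$\phi$ of Definition~\ref{def:phi}.
\end{theorem}

\begin{example}
The tableau
\[
T=\young(12459,367,8)
\]
has contents $0,1,-1,2,3,0,1,-2,4$. The sequence $0,1,-2,4$ is spreading and
$3,0,1,-2,4$ is not, so $s(T)=6$. The backward path from $6$ visits the entries $6,3,1$.
Hence $\cDes(T)=\{2,5,7,9\}$.
\end{example}

The idea of singling out the entries $s(T),\dots,n$ is Huang's: they form what he calls
the southeast rotation candidate set. We do not claim that $\phi$ differs from his
bijection on straight shapes. What is new is its description, and the proof that this
description allows. We promote only the entries up to $s(T)$, and treat the others as a
binary word to be rotated. The geometry of the boundary then plays no role, and the
verification becomes a comparison of contents.

\medskip

The paper is arranged as follows. Section~\ref{sec:prelim} recalls promotion and proves
a lemma on sliding paths. Theorem~\ref{thm:main} is proved in Section~\ref{sec:straight},
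and Theorems~\ref{thm:nearhook} and~\ref{thm:tworow} are deduced in
Sections~\ref{sec:nearhooks} and~\ref{sec:tworow}. The only outside facts used up to
that point are that jeu de taquin slides are reversible and preserve descents.
Section~\ref{sec:skew} treats skew shapes. It covers the remaining near-hooks and the
two-row skew shapes of~\cite{AER}, and reproves the general existence theorem
of~\cite{ARR,Huang}. Section~\ref{sec:final} has closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Contents and promotion}

In any SYT, the entry $i+1$ is either strictly below and weakly left of $i$, or weakly
above and strictly right of $i$. Therefore $c_{i+1}\ne c_i$, and
\[
i\in\Des(T)\iff c_{i+1}<c_i .
\]
Transposing a tableau negates all contents. We will also use repeatedly that a
subsequence of a spreading sequence is spreading.

Let $S$ be a SYT of straight shape with $m\ge2$ cells. Its \emph{promotion} $\pro S$ is
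obtained by erasing $m$, moving every other entry on the backward path from $m$ one
place outward along that path, adding $1$ to all entries, and writing $1$ in the cell
$(1,1)$. (This is called inverse promotion in~\cite{AER}.) The \emph{forward path} of a
tableau starts at $(1,1)$ and steps to the smaller of the entries directly below and
directly to the right, for as long as there is one. Promotion consists of a single jeu de
taquin slide. Slides are reversible~\cite[Appendix A1.2]{EC2} and preserve descent
sets~\cite[Lemma 3.2]{Doran}, which gives the first two facts below. The third is
immediate from the definition.
\begin{enumerate}[(P1)]
\item Promotion is a bijection, and the forward path of $\pro S$ ends at the cell that
holds $m$ in $S$.
\item For $1\le i\le m-2$, we have $i\in\Des(S)$ if and only if $i+1\in\Des(\pro S)$.
\item We have $1\in\Des(\pro S)$ if and only if the backward path from $m$ in $S$ passes
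through $(2,1)$.
\end{enumerate}

\subsection{Forward and backward paths}

For $T$ of straight shape, let $T_{\le e}$ be the subtableau with entries $1,\dots,e$,
and let $x_e=x_e(T)$ be the content of the last cell of the forward path of $T_{\le e}$.
Adding the entry $e$ either leaves the forward path unchanged or extends it by the cell
of $e$. Thus
\begin{equation}\label{eq:x}
x_e=x_{e-1}\quad\text{or}\quad x_e=c_e\qquad(e\ge2).
\end{equation}

The next lemma is the competition interface picture of Ferrari and
Pimentel~\cite{FP}, whose relation to jeu de taquin is explained by Romik and
\'Sniady~\cite{RS}. We include a proof.

\begin{lemma}\label{lem:paths}
For $e\ge2$, the backward path from $e$ passes through $(2,1)$ if and only if
$c_e<x_{e-1}$.
\end{lemma}

\begin{proof}
Let $z$ be the last cell of the forward path of $T_{\le e-1}$. Draw a curve that starts
at the northwest corner of $(1,1)$, joins the southeast corners of the successive cells
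of this path, and after $z$ continues diagonally to the southeast. The curve has $(2,1)$
on one side and $(1,2)$ on the other, and $(1,1)$ is the only cell of $T_{\le e}$ that
it cuts. Since $z$ is a removable corner of $T_{\le e-1}$, the entry $e$ is either
strictly below and weakly left of $z$, or weakly above and strictly right of $z$. So $e$
is on the side of $(2,1)$ exactly when $c_e<x_{e-1}$.

It remains to see that no backward step in $T_{\le e}$ crosses the curve. A vertical
unit segment of the curve comes from a forward step from $(i,j)$ to $(i+1,j)$, and it
separates $(i+1,j)$ from $(i+1,j+1)$. If the latter cell is in $T_{\le e}$, then the
forward path preferred $(i+1,j)$ to $(i,j+1)$, so $T_{i+1,j}<T_{i,j+1}$. The backward
step from $(i+1,j+1)$ therefore goes up, and not across the segment. Horizontal segments
are symmetric.
\end{proof}

\section{Straight shapes}\label{sec:straight}

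Throughout this section $\lambda$ is not a hook, $T\in\SYT(\lambda)$, and $s=s(T)$. The
map $\cDes$ is the one in Theorem~\ref{thm:main}.

\subsection{The bijection $\phi$}

Call an entry $e>s$, and also its cell, \emph{low} if $c_e<c_s$ and \emph{high} if
$c_e>c_s$. Since $c_s,\dots,c_n$ is spreading, $T$ fills the low cells in order of
decreasing content and the high cells in order of increasing content.

\begin{lemma}\label{lem:between}
We have $s\ge2$, and some $e>s$ has $c_e$ strictly between $c_{s-1}$ and $c_s$.
\end{lemma}

\begin{proof}
The cells $(1,1)$ and $(2,2)$ have the same content, so $s\ge2$. Transposing if
necessary, assume that $c_{s-1}<c_s$. In the sequence $c_{s-1},c_s,\dots,c_n$, the term
$c_s$ and the contents of the high entries still exceed all earlier terms. As this
sequence is not spreading, some low entry $e$ has $c_e\ge c_{s-1}$. If equality held,
then $e$ would lie southeast of $s-1$ on the same diagonal. The entry directly to the
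left of $e$ would then be one of $s,\dots,e-1$ and have content $c_e-1$, which is
impossible because $e$ is low.
\end{proof}

\begin{definition}\label{def:phi}
For $e>s$, let $w_e=L$ if $e$ is low and $w_e=H$ if $e$ is high. The tableau $\phi T$ is
obtained from $T$ in two steps.
\begin{enumerate}
\item Replace $T_{\le s}$ by its promotion.
\item Erase $s+1,\dots,n$ and enter them again, in this order, following the rotated word
$w_nw_{s+1}\cdots w_{n-1}$. For a letter $L$ use the empty low cell of largest content,
and for a letter $H$ use the empty high cell of smallest content.
\end{enumerate}
\end{definition}

The result is standard. Indeed, the low cells are filled in the same order as before,
so are the high cells, and no low cell is adjacent to a high cell because their contents
differ by at least $2$.

\begin{example}
For the tableau of Section~\ref{sec:intro} we have $s=6$, and the word $HLH$ is rotated
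to $HHL$:
\[
\young(12459,367,8)\ \overset{\phi}{\longmapsto}\ \young(13568,247,9)\ .
\]
The image has $s(\phi T)=5$ and $\cDes(\phi T)=\{1,3,6,8\}=1+\{2,5,7,9\}$.
\end{example}

Write $c'_e=c_e(\phi T)$ and $x'_e=x_e(\phi T)$. Everything will follow from four
observations.
\begin{enumerate}[(a)]
\item \emph{The sequence $c_s,c'_{s+1},\dots,c'_n$ is spreading.} This holds by step 2.
\item \emph{$c'_s=c_{s-1}$.} By Lemma~\ref{lem:between}, $s-1$ is not adjacent to $s$ in
$T$. Entries decrease along the backward path from $s$, so $s-1$ is not on it, and is not
moved in step 1.
\item \emph{$x'_s=x'_{s-1}=c_s$.} We have $x'_s=c_s$ by (P1). Now use \eqref{eq:x} and
$c'_s\ne c_s$.
\item \emph{Some $e>s$ has $c'_e$ strictly between $c'_s$ and $c_s$.} This is
Lemma~\ref{lem:between} with (b), since step 2 reuses the same cells.
\end{enumerate}

\begin{proposition}\label{prop:bij}
The map $\phi$ is a bijection of $\SYT(\lambda)$.
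\end{proposition}

\begin{proof}
We claim that $s$ is the least $t\ge1$ for which $x'_t,c'_{t+1},\dots,c'_n$ is spreading.
For $t=s$ this sequence is spreading by (a) and (c). For $t<s$, by \eqref{eq:x}, it has
the subsequence $x'_{s-1},c'_s,\dots,c'_n$, which is not spreading by (c) and (d).

So $\phi T$ determines $s$. Undoing the promotion recovers $T_{\le s}$, hence $c_s$, and
hence the low and high cells. Undoing the rotation then recovers $T$.
\end{proof}

\subsection{Cyclic descents on straight shapes}

\begin{proposition}\label{prop:shift}
We have $\cDes(\phi T)=1+\cDes(T)$.
\end{proposition}

\begin{proof}
We check that $i\in\cDes(T)$ if and only if $i+1\in\cDes(\phi T)$, modulo $n$. Note that
$2\le s\le n-1$ by Lemma~\ref{lem:between}.

For $i=n$ this is (P3), and for $1\le i\le s-2$ it is (P2). For $s\le i\le n-2$, both
conditions say that $w_{i+1}=L$.

Let $i=s-1$. The content $c'_{s+1}$ is the one nearest to $c_s$ among the low cells, or
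the one nearest to $c_s$ among the high cells. By (d), it lies on the same side of $c'_s$
as $c_s$ does. Together with (b), this gives
\begin{equation}\label{eq:side}
c'_{s+1}<c'_s\iff c_s<c'_s\iff c_s<c_{s-1},
\end{equation}
as required.

Finally let $i=n-1$. Transposition preserves $s$, commutes with $\phi$ and complements
$\cDes$. So it is enough to assume that $n-1\in\Des(T)$ and prove that
$n\in\cDes(\phi T)$. The assumption means that $w_n=L$, so $c'_{s+1}<c_s$. Put
$r=s(\phi T)$. Then $r\le s+1$ by (a), and $r\ge2$. We claim that
\begin{equation}\label{eq:claim}
c'_r,\dots,c'_{s+1}\ \text{ are all smaller than }c_s .
\end{equation}
This is clear if $r=s+1$. If $r\le s$, then, as $c'_r,\dots,c'_n$ is spreading, it
suffices to show that $c'_s<c'_{s+1}$. Otherwise \eqref{eq:side} and (d) would give an
$e>s+1$ with $c'_{s+1}<c_s<c'_e<c'_s$, and the subsequence $c'_s,c'_{s+1},c'_e$ would
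not be spreading. This proves~\eqref{eq:claim}.

By (c), \eqref{eq:x} and \eqref{eq:claim}, we have $c_s=x'_s=\dots=x'_{r-1}$. Hence
$c'_r<x'_{r-1}$, and Lemma~\ref{lem:paths} gives $n\in\cDes(\phi T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (i) holds by definition, and (ii) by Propositions~\ref{prop:bij}
and~\ref{prop:shift}. The sequence $c_1,\dots,c_n$ has a repeated term, so $\Des(T)$ is
neither empty nor all of $[n-1]$. Thus the map is non-Escher.
\end{proof}

\section{Near-hooks and uniqueness}\label{sec:nearhooks}

Uniqueness rests on a simple observation from~\cite[Section 3]{AER}, which we prove in
the form needed here.

\begin{lemma}\label{lem:unique}
Suppose that a skew shape with $n$ cells has a column of length $k$ and a row of length
$n-k$. Then every non-Escher cyclic descent map for it satisfies
\[
n\in\cDes(T)\iff|\Des(T)|=k-1 .
\]
If $2\le k\le n-2$, then every cyclic descent map for it is non-Escher.
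\end{lemma}

\begin{proof}
If $a<b$ are adjacent entries of a column, then $c_b<c_a$, so one of $a,\dots,b-1$ is a
descent. The column thus forces $k-1$ descents. Likewise the row forces $n-k-1$
non-descents. Hence $k-1\le|\Des(T)|\le k$ for all $T$, which implies the last assertion.
A value of $\cDes$ other than $\varnothing$ and $[n]$ has a shift that contains $n$ and a
shift that does not, and both shifts are values of $\cDes$. The first shows that its size
is at least $k$, and the second that its size is at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nearhook}]
Uniqueness follows from Lemma~\ref{lem:unique}. For existence we evaluate the rule of
Theorem~\ref{thm:main}. Let $y=T_{2,2}$ and $s=s(T)$, and suppose that $y-1$ lies in the
first column, so that $c_{y-1}<0=c_y$. Every entry larger than $y$ extends the first row
or the first column, so $c_{y-1},\dots,c_n$ is spreading and $s<y$. Since $c_y$ exceeds
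$c_{y-1}$, it also exceeds $c_s$. Thus $s$ lies in the first column below $(1,1)$, and
its backward path passes through $(2,1)$. If instead $y-1$ lies in the first row, then by
transposition so does $s$, and the path avoids $(2,1)$.
\end{proof}

\section{Two-row straight shapes}\label{sec:tworow}

\begin{proof}[Proof of Theorem~\ref{thm:tworow}]
Again we evaluate the rule of Theorem~\ref{thm:main}. Let $y=T_{2,k}$ and $s=s(T)$. All
entries larger than $y$ lie in the first row, so $k-2=c_y<c_{y+1}<\dots<c_n$.

Suppose that (1) fails, so that $y-1$ lies in the first row. Then $c_{y-1},\dots,c_n$ is
spreading and $c_y<c_{y-1}$. Hence $s<y$ and $c_s>c_y=k-2$. So $s$ lies in the first row,
and $n\notin\cDes(T)$.

Suppose that (1) holds, and let $j<k$ be minimal such that $T_{2,j},\dots,T_{2,k}$ are
consecutive integers. Contents increase from the entry $T_{2,j}$ onward. The entry
$T_{2,j}-1$ is the largest entry of the first row that is smaller than $y$. So it is at
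least $T_{1,k}$, and its content is at least $k-1$. Such a content, followed by
$c_{y-1}=k-3$ and $c_y=k-2$, is not spreading. Therefore $s=T_{2,j}$. The backward path
from $s$ reaches $(2,1)$ exactly when $T_{2,i-1}>T_{1,i}$ for all $1<i\le j$. For
$j<i\le k$ this inequality holds automatically, because $T_{2,j}>T_{1,k}$. So
$n\in\cDes(T)$ if and only if (2) holds.
\end{proof}

\begin{remark}
On a rectangle with at least two rows and two columns, $s(T),\dots,n$ is the maximal run
of consecutive entries that ends the last row or the last column, whichever contains
$n-1$. The backward path from $n$ follows this run, so $\phi$ is ordinary promotion and
$\cDes$ is the map of Rhoades~\cite{Rhoades}.
\end{remark}

\section{Skew shapes}\label{sec:skew}

This section is not needed for Theorems~\ref{thm:nearhook}--\ref{thm:main}. It uses two
more classical facts. First, the \emph{rectification} $\jdt(T)$ of a skew tableau does
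not depend on the order of the slides~\cite[Theorem A1.2.4]{EC2}.

The second is \emph{tableau switching}. Let $W$ be a SYT with $N$ cells, and let
$0\le a\le N$. Slide the subtableau of entries larger than $a$ into the cells of
$a,a-1,\dots,1$ in turn, writing each of these numbers in the cell vacated by its slide.
Then subtract $a$ from all entries modulo $N$, and call the result $\sigma_aW$. By
Benkart, Sottile and Stroomer~\cite{BSS}, $\sigma_aW$ is a SYT of the same shape, and
$\sigma_{N-a}\sigma_aW=W$. Moreover, each of the two subtableaux is jeu de taquin
equivalent to its image, up to the renumbering, and so keeps its descents and its
rectification.

\begin{theorem}[\cite{ARR,Huang}]\label{thm:skew}
Every skew shape that is not a connected ribbon has a non-Escher cyclic descent map, with
an explicit shifting bijection. For a connected shape one may take
$\cDes(T):=\cDes(\jdt(T))$, where the right-hand side is given by Theorem~\ref{thm:main}.
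\end{theorem}

\subsection{Connected shapes}

The use of rectification here follows the two-row case in~\cite[Section 6.1]{AER}.

\begin{proof}[Proof of Theorem~\ref{thm:skew} for connected shapes]
Let $\lambda/\mu$ have $p$ rows and $q$ columns, and place it in the $p\times q$
rectangle. It meets all $p+q-1$ diagonals of the rectangle and contains a $2\times2$
square, so $n>p+q-1$. Since $\jdt(T)$ fits in the same rectangle, its shape is not a
hook. Thus $\cDes(\jdt(T))$ is defined, is non-Escher, and extends $\Des(T)$.

Fix $Q\in\SYT(\mu)$. Adjoin $T$ to $Q$, with its entries increased by $|\mu|$, and apply
$\sigma_{|\mu|}$. The result consists of $P=\jdt(T)$ and a skew tableau $R$ that fills
the rest of $\lambda$ and rectifies to $Q$, up to renumbering. Applying $\sigma_n$ shows
that every pair $(P,R)$ with $P$ of straight shape and $R$ of this kind comes from
exactly one $T$. The bijection $(P,R)\mapsto(\phi P,R)$ shifts $\cDes$.
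\end{proof}

\subsection{Disconnected shapes}

Here we first rotate the entries to a position in which the status of $n$ is evident, an
idea used in~\cite{ER} for a single detached cell.

\begin{proof}[Proof of Theorem~\ref{thm:skew} for disconnected shapes]
Let $A$ be the southwesternmost component and $B$ the rest of the shape. Call $i\in[n]$ a
\emph{break} of $T$ if exactly one of $i$ and $i+1\pmod n$ lies in $A$. A break $i<n$ is
a descent if and only if $i$ lies in $B$. Let $\U$ be the set of tableaux having $n$ as a
break. For $U\in\U$, declare that $n\in\cDes(U)$ if and only if $n$ lies in $B$, and let
$n-\ell(U)$ be the largest break of $U$ other than $n$.

Given any $T$, let $a<n$ be its smallest break and let $U=\sigma_aT$. Switching keeps
every entry in its component, so it shifts the breaks by $-a$. It follows that
$T\mapsto(U,a)$ is a bijection onto the set of pairs with $U\in\U$ and
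$1\le a\le\ell(U)$, and that $T\in\U$ exactly when $a=\ell(U)$. Put
\[
\cDes(T):=a+\cDes(U).
\]
A break of $T$ belongs to this set if and only if it lies in $B$. So the definition
agrees with the previous one on $\U$, and it is non-Escher because $T$ has breaks in both
$A$ and $B$. It agrees with $\Des(T)$ at the break $a$, and at every other $i<n$ because
switching preserves the descents of both subtableaux.

Now send $T$ to the tableau with pair $(U,a+1)$ if $T\notin\U$, and to the tableau with
pair $(T,1)$ if $T\in\U$. The first case reaches each pair with second coordinate at
least $2$ exactly once, and the second case reaches each remaining pair exactly once. In
both cases $\cDes$ is shifted by one.
\end{proof}

The \emph{near-hooks} of~\cite{AER} are the shapes $(n-k,2,1^{k-2})$, the shapes
$(n-k+1,1^k)/(1)$, the hooks $(n-k,1^{k-1})$ with a detached cell to the northeast or to
the southwest, and the $180^\circ$ rotations of all these.

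\begin{corollary}[{\cite[Corollary 3.9(1) and Theorem 6.3]{AER}}]\label{cor:AER}\
\begin{enumerate}
\item Every near-hook has exactly one non-Escher cyclic descent map (and no other cyclic
descent map if $2\le k\le n-2$). Under it, $n\in\cDes(T)$ if and only if
$|\Des(T)|=k-1$.
\item For a two-row skew shape containing a $2\times2$ square, applying the rule of
Theorem~\ref{thm:tworow} to $\jdt(T)$ gives a cyclic descent map.
\end{enumerate}
\end{corollary}

\begin{proof}
A near-hook is not a connected ribbon, and it has a column of length $k$ and a row of
length $n-k$. So part 1 follows from Theorem~\ref{thm:skew} and Lemma~\ref{lem:unique}.
Part 2 follows from Theorem~\ref{thm:skew}, since the rules of Theorems~\ref{thm:tworow}
and~\ref{thm:main} agree on two-row shapes by Section~\ref{sec:tworow}.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

Table~\ref{tab:summary} lists the rules obtained above. Each comes with an explicit
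shifting bijection. This includes the rule of Corollary~\ref{cor:AER}(2), for which no
such bijection is given in~\cite{AER}. We have not revisited the generating functions
of~\cite{AER}, its alternative lattice path rule for skew shapes, or the orders of its
bijections.

\begin{table}[htb]
\centering
\begin{tabular}{l|l|l}
Shape & Condition for $n\in\cDes(T)$ & Result\\ \hline\hline
straight, not a hook & backward path from $s(T)$ meets $(2,1)$ & Theorem~\ref{thm:main}\\
$(n-k,2,1^{k-2})$ & $T_{2,2}-1$ is in the first column & Theorem~\ref{thm:nearhook}\\
$(n-k,k)$, $k\ge2$ & conditions (1) and (2) & Theorem~\ref{thm:tworow}\\
connected, not a ribbon & $n\in\cDes(\jdt(T))$ & Theorem~\ref{thm:skew}\\
disconnected & $n-a\in\Des(\sigma_aT)$, $a$ the smallest break & Theorem~\ref{thm:skew}
\end{tabular}
\caption{The cyclic descent maps constructed in this paper.}
\label{tab:summary}
\end{table}

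The order of $\phi$ need not divide $n$. For instance, the tableau $\young(13479,2568)$,
which is used in~\cite{AER} to make the same point, has $n=9$ and a $\phi$-orbit of
size $6$. The following is a form of a question raised there.

\begin{problem}
Find a simple bijection of order dividing $n$ that shifts the cyclic descent map of
Theorem~\ref{thm:main}.
\end{problem}

\end{document}
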